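\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\K}{\cls{K}}
\newcommand{\V}{\cls{V}}
\newcommand{\U}{\cls{U}}
\newcommand{\C}{\cls{C}}
\newcommand{\Ot}{\cls{O}_\tau}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\Luk}[1]{\textbf{\L}_{#1}}
\newcommand{\FL}[1]{\m{FL}_{\m{#1}}}
\newcommand{\Rt}{\m{R}^{\m{t}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\begin{frontmatter}

\title{Interpolation beyond H\'ajek's Basic Logic:\\ Universality and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that amalgamation in varieties of MTL-algebras is as complicated as amalgamation in arbitrary universal classes of structures. To every universal class of finite signature we effectively assign a variety of involutive MTL-algebras, and a variety of semilinear De Morgan monoids, each of which has the amalgamation property exactly when the given class does. It follows that deductive interpolation is $\Pi^0_2$-complete, and Craig interpolation is undecidable, for finitely axiomatized extensions of each of $\m{MTL}$, $\FL{ew}$, $\FL{ec}$, and $\Rt$. Intuitionistic logic is therefore the only basic substructural logic above which interpolation is decidable. In contrast, we prove that both properties are decidable above H\'ajek's basic logic.
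\end{abstract}

\end{frontmatter}

\section{Introduction}

Maksimova proved in 1977 that exactly eight superintuitionistic logics have interpolation \cite{Mak77}. Her classification is effective: given a formula $\phi$, one can decide whether the extension of intuitionistic logic by $\phi$ is one of the eight \cite{GM05}. This theorem has served ever since as the model for work on interpolation in other families of logics (see \cite{Fus25} for a survey, and \cite{SV26} for the recent completion of the classification above $\m{S4}$). For a substructural logic $\m{L}$ there are two properties to consider. The first is the \emph{Craig interpolation property}:
\begin{quote}
If $\vdash_{\m L}\phi\to\psi$, then $\vdash_{\m L}\phi\to\chi$ and $\vdash_{\m L}\chi\to\psi$ for some $\chi$ containing only variables common to $\phi$ and $\psi$.
\end{quote}
The second is the \emph{deductive interpolation property}:
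\begin{quote}
If $\phi\vdash_{\m L}\psi$, then $\phi\vdash_{\m L}\chi$ and $\chi\vdash_{\m L}\psi$ for some $\chi$ containing only variables common to $\phi$ and $\psi$.
\end{quote}

For H\'ajek's basic logic $\m{BL}$, both have been classified. Montagna \cite{Mon06} found that just three consistent axiomatic extensions have Craig interpolation. Fussner and Santschi \cite{FS} then described all those with deductive interpolation, and their list is countable and entirely explicit. They close by pointing to MTL-algebras, which arise from BL-algebras by dropping divisibility \cite{EG01}, as a next case to consider, and to interpolation in substructural logics generally as the long-term goal. They also record as open whether continuum-many logics with exchange and weakening have deductive interpolation.

Existing work in this wider setting is mostly of two kinds. Some of it settles individual logics: for instance, $\m{MTL}$, its involutive extension $\m{IMTL}$, and many of their relatives lack deductive interpolation \cite{GU24,FSsur}. Some of it constructs large families: there are continuum-many logics with deductive interpolation without exchange \cite{FMS}, and also with exchange but without weakening \cite{FSlin}. Deductive interpolation is moreover decidable for the logic of a given finite commutative residuated lattice \cite{FM24}. None of this tells us whether an effective classification like Maksimova's can exist. In modal logic, Chagrov \cite{Cha90} ruled one out above provability logic, but we know of no corresponding published result above $\m{MTL}$ or $\FL{ew}$.

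We prove here that no effective classification exists, and we explain why. Our main result, Theorem~\ref{t:main}, assigns to \emph{every} universal class $\K$ of structures of finite signature an axiomatic extension of $\m{IMTL}$, and one of the relevance logic $\Rt$, that has deductive interpolation exactly when $\K$ has amalgamation. The assignment is an effective order-embedding, and it preserves and reflects finite axiomatizability and Turing degree. A variant does the same for Craig interpolation above $\FL{ec}$. Thus a classification of the extensions of $\m{MTL}$ with deductive interpolation would contain a classification of all amalgamation classes of graphs, groups, rings, lattices, and so on. We deduce that deductive interpolation is $\Pi^0_2$-complete, which is as hard as its definition permits, above each of
\[
\m{FL},\quad \FL{e},\quad \FL{w},\quad \FL{c},\quad \FL{ew},\quad \FL{ec},\quad \m{MTL},\quad \m{IMTL},\quad \Rt,
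\]
and that Craig interpolation is undecidable above each of them. So Maksimova's decidability theorem fails as soon as either weakening or contraction is given up. On the other hand, we derive from \cite{FS} that both properties are decidable above $\m{BL}$. The question about weakening receives a positive answer in passing.

The proof rests on a new construction of residuated chains. We replace some points of a finite \L ukasiewicz chain by arbitrary bounded chains, and let the product of three elements record a prescribed ternary relation. Multiplication must be monotone, but a monotone relation on a chain and its order dual is unconstrained along the diagonal, and arbitrary operations can be stored there. The main work is to ensure that the resulting algebra has essentially no subalgebras or embeddings beyond those of the stored structure. Several surrounding ideas are borrowed. Simulating one family of logics inside another goes back to Thomason \cite{Tho74} and to Kracht and Wolter \cite{KW99}. The conversion of universal sentences into equations is the discriminator technique of McKenzie \cite{McK75}. Chains with very few subalgebras were used by Katoh, Kowalski, and Ueda \cite{KKU06} to produce almost minimal varieties. Our reduction for Craig interpolation follows Chagrov's strategy of making a logic collapse to a well-behaved one when an undecidable condition holds.

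Section~\ref{s:prelim} fixes terminology. Section~\ref{s:chains} gives the construction of chains, and Section~\ref{s:encode} uses it to encode linearly ordered algebras with arbitrary operations. In Section~\ref{s:amalg} we remove the order and obtain the main theorem. Section~\ref{s:decide} treats the decision problem for amalgamation, first for MTL-algebras and De Morgan monoids and then for BL-algebras. Section~\ref{s:logic} draws the consequences for interpolation, and Section~\ref{s:conclusion} discusses what remains open.

\section{Preliminaries}\label{s:prelim}

An \emph{$\mathrm{FL_e}$-algebra} is an algebra $\langle A,\wedge,\vee,\cdot,\to,1,0\rangle$ with a lattice reduct and a commutative monoid reduct $\langle A,\cdot,1\rangle$, in which $xy\le z$ if and only if $x\le y\to z$. The constant $0$ is unconstrained, and $\neg x$ abbreviates $x\to 0$. Such an algebra is \emph{integral} if it satisfies $x\le 1$, \emph{square-increasing} if it satisfies $x\le x^2$, and \emph{involutive} if it satisfies $\neg\neg x\approx x$. It is \emph{semilinear} if it is a subdirect product of chains or, equivalently, satisfies $((x\to y)\wedge 1)\vee((y\to x)\wedge 1)\approx 1$. We need the following varieties.
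\begin{itemize}
\item \emph{MTL-algebras} are semilinear and satisfy $0\le x\le 1$.
\item \emph{IMTL-algebras} are involutive MTL-algebras.
\item \emph{BL-algebras} are MTL-algebras satisfying $x(x\to y)\approx x\wedge y$.
\item \emph{De Morgan monoids} are distributive, involutive, and square-increasing.
\end{itemize}

Axiomatic extensions of $\FL{e}$ correspond to varieties of $\mathrm{FL_e}$-algebras, with $\phi\to\psi$ a theorem just when $\phi\le\psi$ is valid, and finite axiomatizations can be translated effectively in both directions \cite{GJKO}. Weakening corresponds to $0\le x\le 1$ and contraction to $x\le x^2$. The four varieties above correspond to $\m{MTL}$, $\m{IMTL}$, $\m{BL}$, and $\Rt$, respectively (for the last, see \cite{MRW19}).

A \emph{span} in a class $\K$ is a pair of embeddings $\m A\to\m B$, $\m A\to\m C$ between members of $\K$. An \emph{amalgam} of it consists of embeddings of $\m B$ and $\m C$ into a member of $\K$ that agree on $\m A$. The class has the \emph{amalgamation property} (AP) if all spans have amalgams, and the \emph{joint embedding property} (JEP) if any two members embed into a third. An axiomatic extension of $\FL{e}$ has deductive interpolation if and only if its variety has the AP, and Craig interpolation implies deductive interpolation \cite{GJKO,KO10}. We say that a variety has Craig interpolation if its logic does.

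An embedding is \emph{essential} if no non-identity congruence of its codomain restricts to the identity on its image. A span is essential if its second embedding is.

\begin{lemma}[{\cite[Corollary 3.5]{FS}}]\label{l:essential}
A variety of semilinear $\mathrm{FL_e}$-algebras has the AP if and only if every essential span of its chains has an amalgam among its chains.
\end{lemma}

A \emph{universal class} is one axiomatized by universal first-order sentences. Call a class $\C$ of non-trivial $\mathrm{FL_e}$-chains \emph{discriminating} if there are a variable-free term $\beta$ and an integer $N\ge 1$ such that, in every member of $\C$, the element $\beta$ is least and $x^N=\beta$ for all $x<1$. We write $\vr(\C)$ for the variety generated by $\C$.

\begin{lemma}\label{l:disc}
Let $\C$ be a discriminating universal class.
\begin{enumerate}
\item From a quantifier-free formula $\theta$ one can compute a term $\hat\theta$ that, in every member of $\C$, has value $1$ where $\theta$ holds and $\beta$ elsewhere.
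\item The non-trivial chains in $\vr(\C)$ are exactly the members of $\C$. A finite set of universal axioms for $\C$ effectively yields a finite equational basis for $\vr(\C)$.
\item $\vr(\C)$ has the AP if and only if $\C$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Translate $s\approx t$ as $((s\to t)\wedge(t\to s)\wedge 1)^N$, conjunction as $\wedge$, and the negation of $\theta$ as $(\hat\theta\to\beta)\wedge 1$.

(ii) Let $\V$ be defined by semilinearity, $\beta\le x$, $1\le x\vee((x\wedge 1)^N\to\beta)$, and $\hat\theta\approx 1$ for each axiom $\forall\bar x\,\theta$ of $\C$. Then $\C\subseteq\V$. In a non-trivial chain of $\V$, the element $\beta$ is least and $x^N=\beta$ for $x<1$. So (i) applies to this chain, and it belongs to $\C$. Since $\V$ is semilinear, $\V=\vr(\C)$.

(iii) By (i), every non-identity congruence of a member of $\C$ identifies $1$ with $\beta$, and hence each $x$ with $x\beta=\beta$. So the members of $\C$ are simple. They have no trivial subalgebras, as $\beta\neq1$. Thus a span of chains in $\vr(\C)$ either consists of trivial algebras or is an essential span in $\C$, and Lemma~\ref{l:essential} applies.
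\end{proof}

\section{Residuated chains from ternary relations}\label{s:chains}

Let $U,V,W$ be bounded chains. A \emph{triad} on them is a relation $T\subseteq U\times V\times W$ such that, whenever two coordinates are fixed, the elements completing them to a member of $T$ form a principal downset of the remaining chain. We write $x\circ y$, or equally $y\circ x$, for the greatest element completing $x$ and $y$. A triad contains every triple having a least element in some coordinate. Hence $x\circ y$ is the top of its chain whenever $x$ or $y$ is the bottom of its own.

A \emph{layout} consists of the following data:
\begin{itemize}
\item an odd integer $N\ge 5$ and a set $I\subseteq\{2,\dots,(N-1)/2\}$;
\item pairwise disjoint bounded chains $B_i$ for $i\in I$;
\item a set $\mathcal T$ of three-element subsets of $I$, each with sum $N$, and a triad on $B_i,B_j,B_l$ for each $\{i,j,l\}\in\mathcal T$.
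\end{itemize}
For the other $i$ with $0\le i<N/2$, let $B_i$ be a new singleton, with $B_0=\{1\}$ and $B_1=\{\gamma\}$. For $i<N/2$, let $B_{N-i}=\{\neg x\mid x\in B_i\}$ be a new copy of the order dual of $B_i$. Put $\neg\neg x=x$ and $0=\neg 1$. We call $B_0,\dots,B_N$ the \emph{blocks}, and write $\bot_i$ and $\top_i$ for the bounds of $B_i$. An element $x\in B_i$ has \emph{degree} $|x|=i$.

For $x,y$ of positive degree with $|x|+|y|<N$, define $x*y\in B_{|x|+|y|}$ by
\[
x*y=\begin{cases}\neg(x\circ y)&\text{if }\{|x|,|y|,N-|x|-|y|\}\in\mathcal T,\\ \bot_{|x|+|y|}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{l:star}
Let $x,y,z$ have positive degrees with sum $s$.
\begin{enumerate}
\item If $s<N$, then $(x*y)*z=\bot_s$.
\item If $s=N$, then whether $x*y\le\neg z$ does not depend on the order in which $x,y,z$ are listed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x*y$ is the bottom of its block, both clauses of the definition give $\bot_s$. Otherwise $x*y=\neg(x\circ y)$ has degree greater than $N/2$. This degree is not in $I$, so the second clause applies to $(x*y)*z$.

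(ii) If $\{|x|,|y|,|z|\}\notin\mathcal T$, the inequality always holds. Otherwise it is equivalent to $z\le x\circ y$, that is, to $x,y,z$ being related by the triad.
\end{proof}

We build two algebras from a layout, one with weakening and one with contraction. The chain $\m A_w$ is obtained by stacking the blocks as
\[
B_N<B_{N-1}<\dots<B_0 .
\]
The chain $\m A_c$ has two further elements $\bot$ and $\top=\neg\bot$, and is stacked as
\[
\bot<B_0<B_1<\dots<B_N<\top .
\]
Each block keeps its own order in both cases, so $\neg$ is an order-reversing involution. Put $\kappa=\neg\gamma$ in $\m A_w$ and $\kappa=\top$ in $\m A_c$, and note that $\kappa>0$. Multiplication has unit $1$. In $\m A_c$, the element $\bot$ is absorbing and $\top x=x\top=\top$ for $x\ne\bot$. For $x,y$ of positive degree we set
\[
xy=\begin{cases}x*y&\text{if }|x|+|y|<N,\\ 0&\text{if }|x|+|y|\ge N\text{ and }x\le\neg y,\\ \kappa&\text{if }|x|+|y|\ge N\text{ and }x>\neg y.\end{cases}
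\]
Finally, $x\to y=\neg(x\cdot\neg y)$. If all blocks are singletons, $\m A_w$ is the \L ukasiewicz chain with $N+1$ elements.

\begin{prop}\label{p:chains}
$\m A_w$ is a totally ordered IMTL-algebra, and $\m A_c$ is a totally ordered De Morgan monoid.
\end{prop}

\begin{proof}
Multiplication is commutative, since $x\le\neg y$ is equivalent to $y\le\neg x$. Write $\infty$ for $0$ in $\m A_w$ and for $\top$ in $\m A_c$. If $|x|+|y|>N$, then $|x|>|\neg y|$, and so $xy=\infty$. Moreover,
\begin{equation}\label{e:overflow}
0z=\kappa z=\infty\quad\text{for all $z$ of positive degree.}
\end{equation}
The only case of \eqref{e:overflow} needing comment is $\kappa z$ in $\m A_w$, where $z\le\gamma$ gives $\kappa\le\neg z$.

Associativity is clear if a factor is $1$, $\bot$, or $\top$. Let $x,y,z$ have positive degrees with sum $s$. It suffices to see that $(xy)z$ is symmetric in $x,y,z$. If $s<N$, it is $\bot_s$ by Lemma~\ref{l:star}(i). If $s=N$, it is $0$ or $\kappa$ according to the symmetric condition of Lemma~\ref{l:star}(ii). If $s>N$, it is $\infty$: either $xy$ has degree $|x|+|y|<N$, or $xy\in\{0,\kappa\}$ and \eqref{e:overflow} applies.

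Next, for all $x,y$,
\begin{equation}\label{e:dual}
xy\le 0\iff x\le\neg y .
\end{equation}
This is immediate if a factor is $1$, $\bot$, or $\top$, and holds by definition for positive degrees with $|x|+|y|\ge N$. For positive degrees with $|x|+|y|<N$, we have $|xy|<N$ and $|x|<|\neg y|$. So both sides fail in $\m A_w$ and both hold in $\m A_c$.

Using \eqref{e:dual} twice, $xy\le z$ if and only if $xy\cdot\neg z\le 0$, if and only if $x\le\neg(y\cdot\neg z)$. This is residuation. Since $x\to 0=\neg x$, both algebras are involutive. The bounds of $\m A_w$ are $0$ and $1$. In $\m A_c$, if $x$ has positive degree, then $x^2$ has larger degree or belongs to $\{0,\top\}$, so $x\le x^2$. The elements $\bot,1,\top$ are idempotent.
\end{proof}

The \emph{core} of $\m A_w$ is its subalgebra $\{0,1\}$, and the core of $\m A_c$ is its subalgebra $\{\bot,1,0,\top\}$. Neither depends on the layout, and each consists of the values of the variable-free terms.

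\begin{lemma}\label{l:gamma}
The following hold in both $\m A_w$ and $\m A_c$.
\begin{enumerate}
\item $\gamma^i=\bot_i$ for $1\le i\le N$, and $\gamma$ is the only solution of $x^{N-1}=\neg x$.
\item $\beta=0\wedge\neg(0\cdot 0)$ is the least element, and $x^N=\beta$ for all $x<1$.
\item If $N$ is prime, every subalgebra other than the core contains $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $1\notin I$, we have $\gamma^i=\bot_i$ for $i<N$. In particular $\gamma^{N-1}=\neg\gamma$, whence $\gamma^N=0$. If $|x|\ge 2$, then $x^m\in\{0,\kappa\}$ for some $m\le(N+1)/2\le N-2$. So \eqref{e:overflow} gives $x^{N-1}=\infty\ne\neg x$. The idempotents $1,\bot,\top$ are not solutions either.

(ii) In $\m A_w$ we have $\beta=0$, and $x<1$ implies $x^N\le\gamma^N=0$. In $\m A_c$ we have $\beta=\bot$, and this is the only element below $1$.

(iii) Let $x$ have the least positive degree $g$ occurring in the subalgebra, so that $g<N$. Write $N=mg+r$ with $0\le r<g$. If $r>0$, then $\neg(x^m)$ has degree $r$, contrary to the choice of $g$. Hence $g$ divides $N$, and $g=1$.
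\end{proof}

By a \emph{$\gamma$-term} we mean a term that may contain a constant for $\gamma$. Every $\bot_i$, and every $\top_i=\neg\bot_{N-i}$, is the value of a variable-free $\gamma$-term. The operations of the triads are given by the term $x\circ y=\neg(xy)$.

\section{Encoding ordered algebras}\label{s:encode}

Fix a finite set $\tau$ of operation symbols with arities between $1$ and $k$. An \emph{ordered $\tau$-algebra} is a structure
\[
\m X=\langle X,\le,\alpha,\omega,(f)_{f\in\tau}\rangle,
\]
where $\langle X,\le\rangle$ is a chain with least element $\alpha$ and greatest element $\omega\ne\alpha$. The operations are arbitrary; in particular, they need not be monotone. We write $\Ot$ for the class of all ordered $\tau$-algebras.

Products of chains are ordered lexicographically, and $Y^\partial$ is the order dual of $Y$. For a bounded chain $Y$, let $Y^\circ$ be obtained by splitting each $y\in Y$ into two adjacent elements $y^-<y^+$ and then adding a new least element. The splitting provides the predecessors that residuation requires. In the next lemma, $\bot$ and $\top$ denote the bounds of whichever chain is under discussion, and $s,t,r$ are signs.

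\begin{lemma}\label{l:triads}
Let $Y,Z,W$ be bounded chains.
\begin{enumerate}
\item For any map $g\colon Y\to W$ there is a triad $F_g$ on $Y^\circ,(Y^\partial)^\circ,W$ with the following operations, where $y,z$ are compared in $Y$ and $w\neq\bot$:
\[
y^s\circ z^t=\begin{cases}\bot&\text{if }y>z,\\ g(y)&\text{if }y=z\text{ and }s=t=+,\\ \top&\text{otherwise,}\end{cases}
\]
\[
y^s\circ w=\begin{cases}y^+&\text{if }s=-\text{ or }w\le g(y),\\ y^-&\text{otherwise.}\end{cases}
\]
In the second formula, $y^s$ may lie in either of the first two chains, and the value lies in the other.
\item There is a triad $P$ on $Y^\circ,Z^\circ,((Y\times Z)^\partial)^\circ$ with
\[
y^+\circ z^t=(y,z)^+,\qquad y^-\circ z^t=(y,\min Z)^+,
\]
\[
z^t\circ(u,v)^r=\begin{cases}u^+&\text{if }z\le v,\\ u^-&\text{otherwise,}\end{cases}
\]
\[
y^s\circ(u,v)^r=\begin{cases}\bot&\text{if }y>u,\\ v^+&\text{if }y=u\text{ and }s=+,\\ \top&\text{otherwise.}\end{cases}
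\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put every triple with a least coordinate into both relations. For the remaining triples, set
\begin{align*}
(y^s,z^t,w)\in F_g&\iff y<z,\text{ or }y=z\text{ and }(s=-\text{ or }t=-\text{ or }w\le g(y)),\\
(y^s,z^t,(u,v)^r)\in P&\iff y<u,\text{ or }y=u\text{ and }(s=-\text{ or }z\le v).
\end{align*}
On fixing two coordinates, neither of them least, each condition defines the principal downset of the element displayed in the statement.
\end{proof}

We now attach a layout to each $\m X\in\Ot$. For $1\le j\le k$, a \emph{carrier of type $(j,+)$} is a copy of $(X^j)^\circ$, and a \emph{carrier of type $(j,-)$} is a copy of $((X^j)^\partial)^\circ$. A \emph{switch} is a two-element chain. We take the following chains and triads.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $j\le k$: new carriers of types $(j,+)$ and $(j,-)$ and a new switch, with the triad $F_g$ for $g$ constantly $\top$.
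\item For each $j<k$: new carriers of types $(1,+)$, $(j,+)$, and $(j+1,-)$, with the triad $P$.
\item For each $f\in\tau$, of arity $j$: new carriers of types $(j,+)$, $(j,-)$, and $(1,+)$, with the triad $F_g$ for $g(\bar x)=f(\bar x)^+$.
\item For each type, one more carrier, called its \emph{hub}. For each pair of carriers of types $(j,+)$ and $(j,-)$, at least one of which is a hub, we add a new switch and the triad $F_g$ for $g$ constantly $\bot$. These triads are called \emph{links}.
\end{enumerate}

It remains to assign degrees. Give each hub its own indeterminate. Give the three chains of each triad in (a)--(c) the polynomials $\xi$, $\zeta$, $1-\xi-\zeta$, using new indeterminates each time. Give the switch of a link $1$ minus the sum of the polynomials of its two carriers. These affine polynomials are pairwise distinct: only the switch of a link involves a hub indeterminate negatively, and its polynomial determines the two carriers. So we may substitute integers for the indeterminates in such a way that the resulting weights are pairwise distinct. They sum to $1$ on every triad. Choose a prime $N=3q+1$ so large that adding $q$ to each weight gives a number in $\{2,\dots,(N-1)/2\}$, and use these numbers as degrees. They sum to $N$ on every triad.

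These choices are effective and depend only on $\tau$. For $\eps\in\{w,c\}$, let $\m A_\eps(\m X)$ be the algebra built from the resulting layout. We drop the subscript when it plays no role. All terms and formulas in the next two lemmas are independent of $\m X$.

\begin{lemma}\label{l:transfer}
Let $B$ and $B'$ be carriers with types in $\{(j,+),(j,-)\}$, and let $t$ be a sign. Some unary $\gamma$-term sends $y^s\in B$ to $y^t\in B'$, for every $y\in X^j$ and both signs $s$.
\end{lemma}

\begin{proof}
Consider the map $u\mapsto u\circ\top$, where $\top$ is the top of a switch. In a link, it sends $y^s$ in either carrier to $y^{-s}$ in the other. The links form a connected bipartite graph on the carriers of types $(j,+)$ and $(j,-)$. So $\gamma$-terms move any of these carriers to any other, keeping signs if the types agree and reversing them otherwise.

In the triad (a), the same map sends both $y^-$ and $y^+$ in either carrier to $y^+$ in the other. Starting in $B$, we can therefore reach $y^+$ in a carrier of whichever of the two types we wish. Choose the type of $B'$ if $t=+$ and the opposite type if $t=-$, and then follow links to $B'$.
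\end{proof}

We identify each $x\in X$ with the element $x^+$ of the hub of type $(1,+)$. In this way $X$ becomes a subchain of $\m A(\m X)$.

\begin{lemma}\label{l:define}
\hfill
\begin{enumerate}
\item $X$ is defined in $\m A(\m X)$ by a quantifier-free formula with parameter $\gamma$.
\item For each carrier of type $(j,\pm)$ and each sign $t$, some $\gamma$-term sends $x_1,\dots,x_j\in X$ to $(x_1,\dots,x_j)^t$. For each $i\le j$, some $\gamma$-term sends $(x_1,\dots,x_j)^t$ to $x_i$.
\item The constants $\alpha,\omega$ and the operations of $\m X$ are given on $X$ by $\gamma$-terms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d$ be the degree of the hub of type $(1,+)$. Let $\nu$ be the term of Lemma~\ref{l:transfer} with $t=+$ and both carriers equal to this hub. Then $X$ is defined by $\bot_d<u\le\top_d$ and $\nu(u)=u$.

For the rest, Lemma~\ref{l:transfer} lets us change carriers and signs freely. The tops of carriers of types $(j,+)$ and $(j,-)$ are $(\omega,\dots,\omega)^+$ and $(\alpha,\dots,\alpha)^+$, so these tuples are given by variable-free $\gamma$-terms. In the triads (b) we have
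\[
x^+\circ\bar y^+=(x,\bar y)^+,\qquad(\alpha,\dots,\alpha)^+\circ(x,\bar y)^+=x^+,\qquad x^+\circ(x,\bar y)^+=\bar y^+,
\]
where in the middle equation $(\alpha,\dots,\alpha)^+$ lies in the second carrier. Induction on $j$ now gives (ii). In the triads (c) we have $\bar x^+\circ\bar x^+=f(\bar x)^+$, which together with (ii) gives (iii).
\end{proof}

An embedding $\iota\colon\m X\to\m Y$ of ordered $\tau$-algebras induces a map $\m A(\iota)\colon\m A(\m X)\to\m A(\m Y)$. This map acts coordinatewise on carriers, fixes the bounds of all blocks and the core, and commutes with $\neg$. It preserves the operations displayed in Lemma~\ref{l:triads}, and hence is an embedding. For a substructure $\m X$ of $\m Y$, we accordingly regard $\m A(\m X)$ as a subalgebra of $\m A(\m Y)$.

\begin{prop}\label{p:functor}
Let $\m X,\m Y\in\Ot$.
\begin{enumerate}
\item The subalgebras of $\m A(\m X)$ are the core and the algebras $\m A(\m X')$, where $\m X'$ is a substructure of $\m X$.
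\item Every embedding $\m A(\m X)\to\m A(\m Y)$ is $\m A(\iota)$ for a unique embedding $\iota\colon\m X\to\m Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A subalgebra $S$ other than the core contains $\gamma$ by Lemma~\ref{l:gamma}(iii), so it is closed under $\gamma$-terms. By Lemma~\ref{l:define}(iii), $X'=S\cap X$ is a substructure of $\m X$. By Lemma~\ref{l:define}(ii), an element $\bar x^t$ of a carrier belongs to $S$ exactly when all its coordinates belong to $X'$. Every other element of degree less than $N/2$ is a bound of its block, and so lies in $S$. Since $S$ contains the core and is closed under $\neg$, it is the universe of $\m A(\m X')$.

(ii) An embedding $\eta$ preserves $\gamma$ by Lemma~\ref{l:gamma}(i). By Lemma~\ref{l:define}(i) and (iii), it therefore restricts to an embedding $\iota\colon\m X\to\m Y$. The maps $\eta$ and $\m A(\iota)$ agree on $X\cup\{\gamma\}$, which generates $\m A(\m X)$ by (i). Uniqueness holds because $\m A(\iota)$ extends $\iota$.
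\end{proof}

For $\K\subseteq\Ot$, let $\C_\eps(\K)$ consist of the isomorphic copies of the core and of the algebras $\m A_\eps(\m X)$ with $\m X\in\K$. Put $\V_\eps(\K)=\vr(\C_\eps(\K))$.

\begin{lemma}\label{l:axioms}
\hfill
\begin{enumerate}
\item From a universal sentence $\theta$ about ordered $\tau$-algebras one can compute a universal sentence $\theta^*$, true in the core, such that $\m X\models\theta$ if and only if $\m A(\m X)\models\theta^*$.
\item From a universal sentence $\rho$ about $\mathrm{FL_e}$-algebras one can compute a universal sentence $\rho_*$ such that $\m A(\m X)\models\rho$ if and only if $\m X\models\rho_*$.
\item $\C_\eps(\Ot)$ is axiomatized by one universal sentence, computable from $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use Lemma~\ref{l:define} to relativize the variables of $\theta$ to $X$ and to replace its operations by $\gamma$-terms. Then replace $\gamma$ by a new universally quantified variable $z$, under the hypothesis $z^{N-1}\approx\neg z$. This hypothesis has no solution in the core.

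(ii) An element of $\m A(\m X)$ is specified by at most $k$ coordinates from $X$ together with one of finitely many \emph{shapes}. The shape either names an element having no coordinates, or records a block and a sign. By the definition of multiplication and Lemma~\ref{l:triads}, equality and the operations are computed by case distinctions that are quantifier-free in the coordinates, and the coordinates of each result are terms in those of the arguments. So, once each variable is assigned a shape, a quantifier-free formula about $\m A(\m X)$ becomes a quantifier-free formula about $\m X$. Take the conjunction over all assignments of shapes.

(iii) Each shape comes with a $\gamma$-term producing an element from its coordinates. An algebra $\m B$ is isomorphic to some $\m A(\m X)$ if and only if it has an element $\gamma$ for which the formulas of Lemma~\ref{l:define} define an ordered $\tau$-algebra $\m X$ in $\m B$, and the terms attached to the shapes define an isomorphism from $\m A(\m X)$ onto $\m B$. By the description in (ii), a single first-order sentence expresses this. Another expresses being isomorphic to the core. Thus $\C_\eps(\Ot)$ is finitely axiomatizable, and it is closed under subalgebras by Proposition~\ref{p:functor}(i). The \L o\'s--Tarski theorem provides an equivalent universal sentence, which can be found by searching through proofs.
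\end{proof}

We also need a variant without a core. Let $\m A^\bullet_\eps(\m X)$ be $\m A_\eps(\m X)$ with the constant $0$ reinterpreted as $\gamma$. The original $0$ is $\gamma^N$, so the term operations of this algebra are exactly the $\gamma$-term operations of $\m A_\eps(\m X)$. Let $\C^\bullet_\eps(\K)$ consist of the copies of the algebras $\m A_\eps^\bullet(\m X)$ with $\m X\in\K$, and put $\V_\eps^\bullet(\K)=\vr(\C_\eps^\bullet(\K))$. Proposition~\ref{p:functor} and Lemma~\ref{l:axioms} hold for these algebras with all mention of the core deleted.

\begin{thm}\label{t:ordered}
The map $\K\mapsto\V_\eps(\K)$ is an isomorphism from the lattice of universal subclasses of $\Ot$ onto the lattice of non-trivial subvarieties of $\V_\eps(\Ot)$. Moreover:
\begin{enumerate}
\item $\V_\eps(\K)$ is finitely based if and only if $\K$ is finitely axiomatizable, and a basis can be computed from $\tau$ and finitely many universal axioms for $\K$.
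\item The equational theory of $\V_\eps(\K)$ is Turing equivalent to the universal theory of $\K$.
\item $\V_\eps(\K)$ has the AP if and only if $\K$ has the AP and the JEP.
\end{enumerate}
The map $\K\mapsto\V^\bullet_\eps(\K)$ is an order-embedding satisfying \textup{(i)} and \textup{(ii)}, and $\V^\bullet_\eps(\K)$ has the AP if and only if $\K$ does.
\end{thm}

\begin{proof}
By Lemma~\ref{l:axioms}, the classes $\C_\eps(\K)$ with $\K$ universal are exactly the universal subclasses of $\C_\eps(\Ot)$ that contain the core. They are discriminating by Lemma~\ref{l:gamma}(ii), and $\C_\eps(\K)$ determines $\K$ by Proposition~\ref{p:functor}(ii). By Lemma~\ref{l:disc}(ii), $\C_\eps(\K)$ is the class of non-trivial chains of $\V_\eps(\K)$. Conversely, a non-trivial subvariety of $\V_\eps(\Ot)$ is generated by its non-trivial chains, and these form a universal class containing the core. This proves the first assertion.

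Parts (i) and (ii) follow by composing the translations of Lemmas~\ref{l:disc} and~\ref{l:axioms}. For (iii), Lemma~\ref{l:disc}(iii) reduces the question to $\C_\eps(\K)$. By Proposition~\ref{p:functor}(ii), spans over algebras $\m A(\m X)$ and their amalgams correspond to spans and amalgams in $\K$. The core has a unique embedding into each member of $\C_\eps(\K)$. So a span over the core has an amalgam trivially if one of its other algebras is the core. If those algebras are $\m A(\m Y)$ and $\m A(\m Z)$, it has an amalgam exactly when $\m Y$ and $\m Z$ embed into a common member of $\K$.

The argument for $\V_\eps^\bullet$ is the same, except that there are no spans over a core.
\end{proof}

\section{Amalgamation in IMTL-algebras and De Morgan monoids}\label{s:amalg}

Let $\sigma$ be a finite first-order signature whose function and relation symbols all have positive arity. We admit the empty structure and count it as a member of every universal class of $\sigma$-structures. For such classes, the AP therefore includes the JEP. Constants may be replaced by constant unary functions, so for a class with constants the AP below is to be read as the AP together with the JEP.

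Adding a linear order to a class can destroy amalgamation, because an amalgam may have to identify elements. We avoid this by treating equality as an ordinary relation. Let $\tau$ consist of the function symbols of $\sigma$, an operation symbol $h_R$ of the same arity as $R$ for each relation symbol $R$, and a binary symbol $h_=$.

Let $Q$ be a chain with endpoints $\alpha\ne\omega$ and \emph{partial} $\tau$-operations, and put $Q^-=Q\setminus\{\alpha,\omega\}$. A map $\pi$ from $Q^-$ to a $\sigma$-structure $\m M$ is \emph{compatible} if all defined values obey the following rules.
\begin{itemize}
\item An operation has value $\alpha$ if one of its arguments is an endpoint.
\item For $\bar x$ in $Q^-$ and $f$ in $\sigma$, we have $f(\bar x)\in Q^-$ and $\pi(f(\bar x))=f(\pi\bar x)$.
\item For $\bar x$ in $Q^-$ and $R$ a relation symbol or equality, $h_R(\bar x)$ is $\omega$ if $R(\pi\bar x)$ holds in $\m M$, and is $\alpha$ otherwise.
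\end{itemize}
For a universal class $\K$ of $\sigma$-structures, let $\K^\sharp$ be the class of all $\m X\in\Ot$ that admit a compatible surjection onto a member of $\K$. That member is determined up to isomorphism: it is the quotient $\overline{\m X}$ of $X^-$ by the relation $h_=(x,y)=\omega$. Every $\m M\in\K$ arises in this way, by ordering $M$ arbitrarily, adding endpoints, and taking $\pi$ to be the identity.

\begin{lemma}\label{l:complete}
If $Q$ has a compatible map into a member $\m M$ of $\K$, then $Q$, with its order and partial operations, extends to a member of $\K^\sharp$.
\end{lemma}

\begin{proof}
Insert a linearly ordered copy of $M$ immediately below $\omega$, and extend $\pi$ by the identity on this copy. Define all missing values by the three rules. Where the second rule applies, take the value in the copy of $M$.
\end{proof}

\begin{lemma}\label{l:sharp}
The class $\K^\sharp$ is universal, and $\K\mapsto\K^\sharp$ is an order-embedding. It preserves finite axiomatizability effectively, and reflects it. The universal theories of $\K$ and $\K^\sharp$ are Turing equivalent.
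\end{lemma}

\begin{proof}
Finitely many universal sentences say that the operations take values as the three rules require and that $h_=(x,y)=\omega$ defines a congruence of the resulting $\sigma$-structure on $X^-$. Given these, a universal sentence holds in $\overline{\m X}$ if and only if its translation holds in $\m X$. The translation relativizes variables to $X^-$ and replaces each atomic formula $R(\bar t)$, including each equation, by $h_R(\bar t)=\omega$. Thus axioms for $\K$ yield axioms for $\K^\sharp$. The class $\K$ is recovered as the class of quotients $\overline{\m X}$, and its universal theory reduces to that of $\K^\sharp$. If $\K^\sharp$ is finitely axiomatizable, then by compactness finitely many translated axioms suffice, and their originals axiomatize $\K$.

For the converse reduction, let $\theta$ be a quantifier-free formula about $\Ot$. By Lemma~\ref{l:complete}, $\theta$ is satisfiable in $\K^\sharp$ if and only if it is satisfied, with all its terms defined, in some $Q$ that has a compatible map into a member of $\K$. We may take $Q$ to consist of the endpoints and the values of the subterms of $\theta$, so there are finitely many $Q$ to try. For each of them, the existence of a compatible map amounts to a finite check and the satisfiability in $\K$ of a quantifier-free $\sigma$-formula.
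\end{proof}

Let $Y$ and $Z$ be subchains of a bounded chain $W$, and let $X$ be a subchain of both that contains the bounds of $W$. We say that $X$ \emph{interpolates from $Y$ to $Z$ in $W$} if, whenever $y\in Y$, $z\in Z$, and $y\le z$, there is $x\in X$ with $y\le x\le z$. This is one half of Maksimova's superamalgamation condition.

\begin{lemma}\label{l:sharpAP}
$\K$ has the AP if and only if $\K^\sharp$ does. In that case $\K^\sharp$ has the JEP. Moreover, whenever $\m Y,\m Z\in\K^\sharp$ intersect in a common substructure $\m X$, they are substructures of some $\m W\in\K^\sharp$ in which $X$ interpolates from $Y$ to $Z$.
\end{lemma}

\begin{proof}
Suppose $\K$ has the AP, and let $\m X,\m Y,\m Z$ be as stated. The induced span $\overline{\m X}\to\overline{\m Y}$, $\overline{\m X}\to\overline{\m Z}$ has an amalgam $\m M\in\K$. Order $Q=Y\cup Z$ by placing each element outside $X$ in the cut of $X$ that it determines. Within each cut, keep the given orders and put the elements of $Z$ below those of $Y$. Then $X$ interpolates from $Y$ to $Z$. Give $Q$ the partial operations inherited from $\m Y$ and $\m Z$. The maps $Y^-\to M$ and $Z^-\to M$ agree on $X^-$ and combine to a compatible map, so Lemma~\ref{l:complete} provides $\m W$. In particular, $\K^\sharp$ has the AP. It has the JEP because $\{\alpha,\omega\}$ is the same substructure in all of its members.

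Conversely, let $\m M_1,\m M_2\in\K$ intersect in a common substructure $\m M_0$. Order $M_1\cup M_2$ linearly and add endpoints. With $\pi$ the identity, we obtain a span in $\K^\sharp$. If $\m W$ amalgamates it, then $\overline{\m W}$ amalgamates the original span.
\end{proof}

\begin{lemma}\label{l:craig}
If $\K$ has the AP, then $\V^\bullet_\eps(\K^\sharp)$ has Craig interpolation.
\end{lemma}

\begin{proof}
We first observe that interpolation from $Y$ to $Z$ passes to lexicographic products. Suppose $(y,y')\le(z,z')$, and choose $x\in X$ with $y\le x\le z$. If $y<x$, use $(x,\min)$. If $x<z$, use $(x,\max)$. Otherwise $y=x=z$, and we use $(x,x')$ with $y'\le x'\le z'$. It also passes to $(\cdot)^\circ$: if $y^s\le z^t$ and $y\le x\le z$, use $y^s$ when $y=x$, use $z^t$ when $x=z$, and use $x^+$ otherwise. Taking order duals exchanges the roles of $Y$ and $Z$.

Now let $\phi(\bar p,\bar q)\le\psi(\bar p,\bar r)$ be valid in $\C=\C^\bullet_\eps(\K^\sharp)$, where $\bar p$ lists the common variables. Let $v$ be a valuation of $\bar p,\bar q$ in some $\m A^\bullet(\m Y)\in\C$, and $v'$ a valuation of $\bar p,\bar r$ in some $\m A^\bullet(\m Z)\in\C$. We claim that there is a term $\chi(\bar p)$ with
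\begin{equation}\label{e:local}
v(\phi)\le v(\chi)\quad\text{and}\quad v'(\chi)\le v'(\psi).
\end{equation}
If some quantifier-free $\theta(\bar p)$ holds under $v$ and fails under $v'$, take $\chi=\hat\theta\cdot(\beta\to\beta)$. This term evaluates to the greatest element under $v$ and to the least element under $v'$.

Otherwise $v(\bar p)\mapsto v'(\bar p)$ extends to an isomorphism between the subalgebras that these tuples generate. By Proposition~\ref{p:functor}, we may assume that $\m Y$ and $\m Z$ intersect in a common substructure $\m X$, and that $v(\bar p)=v'(\bar p)$ generates $\m A^\bullet(\m X)$. Put $b=v(\phi)$ and $b'=v'(\psi)$. Then $b\le b'$ in $\m A^\bullet(\m W)$ for \emph{every} $\m W\in\K^\sharp$ extending $\m Y$ and $\m Z$. It suffices to find an element of $\m A^\bullet(\m X)$ between $b$ and $b'$, since any such element is the value of a term $\chi(\bar p)$.

This is trivial if $b$ or $b'$ belongs to $\m A^\bullet(\m X)$. If they lie in different blocks, take the top of the block of $b$. Otherwise they lie in the same carrier, or in the same negated carrier. That block is built from the underlying chain by lexicographic products, $(\cdot)^\circ$, and order duals. Use Lemma~\ref{l:sharpAP} to choose $\m W$ in which $X$ interpolates from $Y$ to $Z$ if an even number of duals is taken, and from $Z$ to $Y$ if the number is odd. The first paragraph then supplies the required element. This proves \eqref{e:local}.

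The class $\C$ is elementary, so compactness applies. Fix $v$. Finitely many terms $\chi$ with $v(\phi)\le v(\chi)$ then suffice in \eqref{e:local} for all $v'$. Their meet $\chi_v$ satisfies $v(\phi)\le v(\chi_v)$, and $\chi_v\le\psi$ is valid in $\C$. By compactness again, there are $v_1,\dots,v_n$ such that every valuation satisfies $\phi\le\chi_{v_i}$ for some $i$. Hence $\chi_{v_1}\vee\dots\vee\chi_{v_n}$ is an interpolant.
\end{proof}

We can now state the main theorem. For a universal class $\K$ of $\sigma$-structures, write
\[
\cls S_\eps(\K)=\V_\eps(\K^\sharp)\qquad\text{and}\qquad\cls S^\bullet_\eps(\K)=\V^\bullet_\eps(\K^\sharp).
\]

\begin{thm}\label{t:main}
Let $\K$ range over the universal classes of $\sigma$-structures. Then $\cls S_w(\K)$ is a variety of IMTL-algebras, and $\cls S_c(\K)$ is a variety of semilinear De Morgan monoids. The varieties $\cls S^\bullet_w(\K)$ and $\cls S^\bullet_c(\K)$ are semilinear, and are integral and square-increasing, respectively. For $\eps\in\{w,c\}$, the following are equivalent.
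\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\K$ has the amalgamation property.
\item $\cls S_\eps(\K)$ has the amalgamation property.
\item $\cls S^\bullet_\eps(\K)$ has the amalgamation property.
\item $\cls S^\bullet_\eps(\K)$ has Craig interpolation.
\end{enumerate}
Each of the four assignments is an order-embedding that preserves and reflects finite axiomatizability, and a finite basis can be computed from finitely many universal axioms for $\K$. The equational theory of each of the four varieties is Turing equivalent to the universal theory of $\K$.
\end{thm}

\begin{proof}
The descriptions of the varieties come from Proposition~\ref{p:chains}. Conditions (1)--(3) are equivalent by Theorem~\ref{t:ordered} and Lemma~\ref{l:sharpAP}. Lemma~\ref{l:craig} gives (1)$\Rightarrow$(4), and (4)$\Rightarrow$(3) holds because Craig interpolation implies deductive interpolation. The remaining assertions follow from Theorem~\ref{t:ordered} and Lemma~\ref{l:sharp}.
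\end{proof}

\section{Deciding amalgamation}\label{s:decide}

Theorem~\ref{t:main} lets us prove lower bounds by working with any structures we find convenient.

\begin{lemma}\label{l:machine}
There are a finite signature and a computable sequence of finite sets of universal sentences in it, with model classes $\K_e$, such that $\{e\mid\K_e\text{ has the AP}\}$ is $\Pi^0_2$-complete.
\end{lemma}

\begin{proof}
Totality of computable functions is $\Pi^0_2$-complete. So we may fix a universal register machine \cite{Min67}, with $r\ge 2$ registers, such that
\[
\mathrm{Tot}=\{e\mid\text{the machine halts on }(e,n,0,\dots,0)\text{ for every }n\ge 1\}
\]
is $\Pi^0_2$-complete. It has an initial state $q_0$ and a halting state $q_h$. Every other state $q$ has one instruction, of one of two kinds. The first increments a register and passes to a state $q'$. The second passes to $q'$ if a given register is zero, and otherwise decrements that register and passes to $q''$.

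The signature has unary functions $s,p$, unary relations $P,Q$, binary relations $E,R$, and an $(r+1)$-ary relation $C_q$ for each state $q$. Let $\K_e$ be defined by the universal closures of the following formulas.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $spz=z$, $psz=z$, $E(z,sz)$, and $E(z,u)\Rightarrow E(z,su)$.
\item $E(z,u)\mathbin{\&}Q(z)\mathbin{\&}Q(u)\Rightarrow C_{q_0}(z,s^ez,u,z,\dots,z)$.
\item If $q$ increments register $i$: $C_q(z,\bar u)\Rightarrow C_{q'}(z,u_1,\dots,su_i,\dots,u_r)$.
\item If $q$ tests register $i$: $C_q(z,\bar u)\mathbin{\&}u_i=z\Rightarrow C_{q'}(z,\bar u)$ and\\ $C_q(z,\bar u)\mathbin{\&}E(z,u_i)\Rightarrow C_{q''}(z,u_1,\dots,pu_i,\dots,u_r)$.
\item $C_{q_h}(z,\bar u)\Rightarrow\mathrm{false}$.
\item $P(y)\mathbin{\&}Q(z)\Rightarrow R(sy,sz)$, $R(y,z)\Rightarrow R(sy,sz)$, and\\ $R(y,z)\mathbin{\&}P(y)\mathbin{\&}Q(z)\Rightarrow\mathrm{false}$.
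\end{enumerate}
We show that $\K_e$ has the AP if and only if $e\in\mathrm{Tot}$.

Suppose the machine does not halt on $(e,n,0,\dots,0)$, where $n\ge1$. Consider two structures on $\mathbb Z$ in which $s$ and $p$ are successor and predecessor, $E$ is $<$, and $R$ is empty. In the first, $P=\{0,n\}$, while $Q$ and all $C_q$ are empty. In the second, $P$ is empty, $Q=\{0,n\}$, and $C_q$ consists of the tuples $(0,n_1,\dots,n_r)$ such that the run reaches state $q$ with register contents $n_1,\dots,n_r$. Both belong to $\K_e$. A common extension would contain $y,z$ with $P(y)$, $P(s^ny)$, $Q(z)$, and $Q(s^nz)$, contradicting (6). So amalgamation over the empty structure fails.

Now suppose $e\in\mathrm{Tot}$. Then no member of $\K_e$ satisfies both $Q(z)$ and $Q(s^nz)$ with $n\ge 1$. Indeed, (1)--(4) would give $C_q(z,s^{n_1}z,\dots,s^{n_r}z)$ for each configuration $(q,n_1,\dots,n_r)$ of the run on $(e,n,0,\dots,0)$, and this contradicts (5).

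Let $\m M_1,\m M_2\in\K_e$ intersect in a common substructure. Define $\m M$ on $M_1\cup M_2$ by taking the unions of the operations and relations, and then adding to $R$ all pairs $(s^ny,s^nz)$ with $n\ge1$, $P(y)$, and $Q(z)$. If such a pair lies in $M_i$, then so do $y$ and $z$, by closure under $p$. In that case the pair is already related in $\m M_i$, by (6). Hence each $\m M_i$ is a substructure of $\m M$.

Each formula in (1)--(5) either has one variable or has a premise, headed by $E$ or $C_q$, that contains all its variables. A counterexample would therefore lie within a single $\m M_i$, so there is none. The first two formulas in (6) hold by construction. The third holds for pairs inherited from $\m M_1$ or $\m M_2$. It holds for an added pair $(s^ny,s^nz)$ because $Q(z)$ excludes $Q(s^nz)$. Thus $\m M\in\K_e$ is an amalgam.
\end{proof}

\begin{thm}\label{t:hard}
The amalgamation property is $\Pi^0_2$-hard for finitely based varieties of IMTL-algebras, and for finitely based varieties of semilinear De Morgan monoids. Craig interpolation is $\Pi^0_2$-hard for finitely based varieties of semilinear $\mathrm{FL_e}$-algebras, even if they are required to be integral, or required to be square-increasing.
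\end{thm}

\begin{proof}
Apply Theorem~\ref{t:main} to the classes $\K_e$ of Lemma~\ref{l:machine}.
\end{proof}

We turn to BL-algebras, where the situation is quite different, and adopt the notation of \cite{FS}. The \emph{distinguished MV-chains} are $\Luk{m}=\Gamma(\mathbb Z,m)$ and $\Luk{m,\omega}=\Gamma(\mathbb Z\times\mathbb Z,(m,0))$ for $m\ge1$, together with $[0,1]_{\cls{MV}}$. The \emph{distinguished Wajsberg chains} are their $0$-free reducts $\m W_m$, $\m W_{m,\omega}$, $[0,1]_{\cls{WH}}$, together with the negative cone $\m Z$ of the integers. We write $\m 2$ for both $\Luk1$ and $\m W_1$.

Every BL-chain is an ordinal sum of an MV-chain followed by Wajsberg chains \cite{AM03}. A variety $\V$ is generated by the class $\V_{\mathrm{fc}}$ of its chains with finitely many summands. The notation $[\m A_0\cdots\m A_l]$ denotes the class of ordinal sums whose $i$th summand belongs to $\mathbb{HSP}_{\mathrm U}(\m A_i)$, an initial MV-chain being non-trivial. A star permits any finite number of repetitions.

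\begin{thm}[{\cite[Theorems 4.16 and 5.11]{FS}}]\label{t:FS}
A non-trivial variety $\U$ of BL-algebras has the AP if and only if $\U_{\mathrm{fc}}$ is one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[\m A]\oplus\cls H$, where $\m A$ is a distinguished MV-chain.
\item $([\Luk m]\oplus\cls H)\cup[\Luk{m,\omega}]$.
\item $([\Luk{m,\omega}]\oplus\cls H_1)\cup([\Luk m]\oplus\cls H_2)$, where one of $\cls H_1,\cls H_2$ is $[\m W_n]$ or $[\m W_n^*]$, and the other is $[\m Z]$ or $[\m Z^*]$.
\end{enumerate}
Here $\cls H$ is the class of trivial hoops, or $[\m B]$ or $[\m B^*]$ for a distinguished Wajsberg chain $\m B$, or $[\m W_n^*\m W_{n,\omega}]$, or one of
\begin{gather*}
[\m C]\cup[\m D],\quad[\m C^*]\cup[\m D],\quad[\m C^*]\cup[\m D^*],\\
[\m{CD}],\quad[\m C^*\m D],\quad[\m{CD}^*],\quad[\m C^*\m D^*],\quad[(\m{CD})^*]
\end{gather*}
with $\{\m C,\m D\}=\{\m W_n,\m Z\}$.
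\end{thm}

\begin{lemma}\label{l:BLvalid}
Given an equation and one of the descriptions in Theorem~\ref{t:FS}, one can decide whether the equation holds in the variety $\U$ described.
\end{lemma}

\begin{proof}
A finite ordinal sum of distinguished chains is effectively definable in the disjoint union of $\langle\mathbb Z,+,<,1\rangle$ and $\langle\mathbb R,+,<,1\rangle$. So validity in such a sum is decidable.

Next, an equation valid in such a sum $\m A_0\oplus\dots\oplus\m A_l$ is valid throughout $[\m A_0\cdots\m A_l]$. Since $\mathbb{ISP}_{\mathrm U}$ of a finite ordinal sum is computed summand by summand \cite{AM03}, it suffices to check that each non-trivial member of $[\m A]$ embeds into an ultrapower of $\m A$ when $\m A$ is distinguished. This is clear for finite $\m A$. It is well known for $[0,1]_{\cls{MV}}$ \cite{CDM00} and for $\m Z$ \cite[Theorem 6.4]{AM03}. A non-trivial member of $[\Luk{m,\omega}]$ has the form $\Gamma(\mathbb Z\times G,(d,g))$, where $d$ divides $m$ and $G$ is a totally ordered abelian group. The map $(a,b)\mapsto(ma/d,\,db-ag)$ embeds it into $\Gamma(\mathbb Z\times G,(m,0))$, and $G$ embeds into an ultrapower of $\mathbb Z$. Finally, a non-trivial member of $[\m W_{m,\omega}]$ or $[[0,1]_{\cls{WH}}]$ is either a reduct of an MV-chain just treated or is cancellative, and $\m Z$ embeds into ultrapowers of both generators.

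A valuation of $v$ variables in a chain of $\U$ meets at most $v$ summands besides the first. Its image therefore lies in a member of some $[\m A_0\cdots\m A_l]\subseteq\U_{\mathrm{fc}}$, where $l\le v$ and the $\m A_i$ are named in the description of $\U$. These finitely many sequences can be read off from the description, and we test the equation in each of their sums.
\end{proof}

\begin{thm}\label{t:BL}
Given a finite basis for a variety $\V$ of BL-algebras, one can decide whether $\V$ has the AP. If $\V$ is non-trivial and has the AP, one can compute its description in Theorem~\ref{t:FS}.
\end{thm}

\begin{proof}
We may assume that $\V$ is defined by one equation $\phi\approx1$. If this fails in $\m 2$, then $\V$ is trivial, so assume that it holds there. Let $M(\V)$ be the variety of MV-algebras in $\V$. Let $W(\V)$ be the variety generated by the Wajsberg chains $\m B$ with $\m 2\oplus\m B\in\V$. In any chain of $\V$, the first summand lies in $M(\V)$ and the others lie in $W(\V)$.

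We first compute distinguished generators for these two varieties. Every subvariety of MV-algebras or of Wajsberg hoops is generated by finitely many distinguished chains, and inclusions between the subvarieties are decided by divisibility of the indices \cite{Kom81,AP02}. If $\phi\approx1$ holds in $[0,1]_{\cls{MV}}$, then this chain generates $M(\V)$. Otherwise, find a rational point at which $\phi$ is less than $1$. The term function has a computable Lipschitz constant, so we can compute $h$ such that the equation fails in $\Luk m$, and hence in $\Luk{m,\omega}$, for all $m\ge h$. It remains to test the chains with $m<h$.

For $W(\V)$, assign each variable either to the bottom of $\m 2\oplus\m B$ or to $\m B$. Under each such assignment, $\phi$ simplifies to a $0$-free term in the variables assigned to $\m B$. Thus $\m 2\oplus\m B\in\V$ is equivalent to a computable finite set of equations on $\m B$. These define $W(\V)$, and the same procedure finds its generators.

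We can now list the finitely many varieties $\U$ in Theorem~\ref{t:FS} with $M(\U)=M(\V)$ and $W(\U)=W(\V)$. We must decide whether one of them equals $\V$. Lemma~\ref{l:BLvalid} decides $\U\subseteq\V$.

For the reverse inclusion, let $\m B\in\V_{\mathrm{fc}}$ be written with non-trivial summands. Its \emph{skeleton} is the subalgebra obtained as follows. Replace each bounded simple summand by its subalgebra $\m 2$. Replace any other summand by a subalgebra isomorphic to $\Luk{1,\omega}$ if it is the first summand, and to $\m Z$ otherwise. Such a subalgebra is generated by any element $a<1$ whose powers are all distinct.

The bounded simple members of $[\Luk{m,\omega}]$ belong to $[\Luk m]$, and those of $[\m W_{n,\omega}]$ or $[\m W_n]\cup[\m Z]$ belong to $[\m W_n]$. Since the summands of $\m B$ already lie in $M(\U)$ and $W(\U)$, whether $\m B\in\U$ depends only on its skeleton. More precisely, each non-trivial class $\cls H$ in Theorem~\ref{t:FS} forbids certain ordered pairs, not necessarily adjacent, of the later summands $\m 2$ and $\m Z$. For example, $[\m W_n^*\m Z]$ and $[\m W_n^*\m W_{n,\omega}]$ forbid $\m Z$ followed by anything, while $[\m W_n^*]\cup[\m Z^*]$ forbids the two mixed pairs. Clauses (b) and (c) additionally forbid an initial $\Luk{1,\omega}$ followed by one or both of $\m 2$ and $\m Z$.

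Consequently, if $\m B\notin\U$, then $\m B$ has a subalgebra outside $\U$ of the form $\m A_0\oplus\dots\oplus\m A_l$, where $l\le2$, $\m A_0\in\{\m 2,\Luk{1,\omega}\}$, and $\m A_1,\dots,\m A_l\in\{\m 2,\m Z\}$. So $\V\subseteq\U$ if and only if each of these fourteen chains that satisfies $\phi\approx1$ belongs to $\U$. This is decidable.
\end{proof}

\section{Logical consequences}\label{s:logic}

For a logic $\m L$, we write $\m L+\phi$ for its axiomatic extension by $\phi$. Every finitely axiomatized extension has this form.

\begin{thm}\label{t:logic}
Let $\m L$ be one of $\m{FL}$, $\FL e$, $\FL w$, $\FL c$, $\FL{ew}$, $\FL{ec}$, $\m{MTL}$, $\m{IMTL}$, and $\Rt$.
\begin{enumerate}
\item The set of $\phi$ such that $\m L+\phi$ has deductive interpolation is $\Pi^0_2$-complete.
\item The set of $\phi$ such that $\m L+\phi$ has Craig interpolation is undecidable. It is $\Pi^0_2$-complete if $\m L$ is $\m{FL}$, $\FL e$, $\FL c$, or $\FL{ec}$.
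\end{enumerate}
For $\m L=\m{BL}$, both sets are decidable.
\end{thm}

\begin{proof}
Derivability in $\m L+\phi$ is recursively enumerable, uniformly in $\phi$. Both properties say that for every derivable pair there exists an interpolant, so both are $\Pi^0_2$. Each logic listed has $\m{IMTL}$ or $\Rt$ as a finitely axiomatized extension. Here the two divisions of a non-commutative logic are identified once exchange is added, which does not affect interpolation. Theorem~\ref{t:hard} now gives (i). Its square-increasing case gives the second assertion of (ii).

For the first assertion of (ii), we claim that for a universal class $\K\subseteq\Ot$, the variety $\V_\eps(\K)$ has Craig interpolation if and only if $\K$ is empty. If $\K$ is empty, the variety is generated by the core. This is a finite algebra whose elements are all named by variable-free terms. The join of all formulas $\phi(\bar p,\bar a)$, with $\bar a$ ranging over these names, is then an interpolant for any valid $\phi(\bar p,\bar q)\le\psi(\bar p,\bar r)$.

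If $\K$ is not empty, we use the inequality $x\wedge\neg x\le y\vee\neg y$, a familiar obstruction to interpolation (cf.\ \cite{MM12}). It holds in every involutive chain. An interpolant would be variable-free, so its value in $\m A_\eps(\m X)$, for $\m X\in\K$, would belong to the core. Taking $x=y=\gamma$, this value would lie between $\gamma\wedge\neg\gamma$ and $\gamma\vee\neg\gamma$. No element of the core lies there, and the claim follows.

By the Markov--Post theorem, there is a finitely presented semigroup $S$ with undecidable word problem. Let $\tau$ have a binary operation and a unary operation $g_i$ for each generator of $S$, and let the term $g_i(\alpha)$ stand for that generator. For words $u,v$, define $\K_{u,v}\subseteq\Ot$ by associativity, the defining relations of $S$, and $u\ne v$. If $u=v$ in $S$, this class is empty. Otherwise $S$ itself, with any linear order having endpoints and with constant operations $g_i$, is a member. So $\V_\eps(\K_{u,v})$ has Craig interpolation exactly when $u=v$ in $S$, and Theorem~\ref{t:ordered}(i) computes a basis for it. This proves (ii).

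For $\m{BL}$, deductive interpolation is decidable by Theorem~\ref{t:BL}. By \cite[Theorem 6.1]{Mon06}, the consistent extensions with Craig interpolation are classical logic, three-valued G\"odel logic, and G\"odel logic. Their descriptions in Theorem~\ref{t:FS} are $[\m 2]$, $[\m 2]\oplus[\m 2]$, and $[\m 2]\oplus[\m 2^*]$, so the same procedure recognizes them.
\end{proof}

The basic substructural logics are the extensions of $\m{FL}$ by subsets of exchange, contraction, and weakening. Contraction and weakening together yield intuitionistic logic, where Maksimova's theorem applies, and all other cases occur in Theorem~\ref{t:logic}.

\begin{cor}
Deductive interpolation is decidable for the finitely axiomatized extensions of a basic substructural logic if and only if that logic has both contraction and weakening. The same holds for Craig interpolation.
\end{cor}

By Lemma~\ref{l:BLvalid}, every axiomatic extension of $\m{BL}$ with deductive interpolation is decidable. This too fails without divisibility.

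\begin{cor}
Each of $\m{IMTL}$ and $\Rt$ has a finitely axiomatized, undecidable, semilinear extension with deductive interpolation. The logic $\FL{ec}$ has such an extension with Craig interpolation.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:main} to the class of groups. It has the AP and the JEP by Schreier's theorem, and its universal theory is undecidable by the Novikov--Boone theorem.
\end{proof}

Finally, the question on weakening recorded in \cite[Section 7]{FS} becomes a special case of a classical fact about directed graphs.

\begin{cor}
Continuum-many axiomatic extensions of $\m{IMTL}$, and hence of $\FL{ew}$, have deductive interpolation.
\end{cor}

\begin{proof}
Henson \cite{Hen72} obtained continuum-many universal classes of directed graphs with the AP by forbidding sets of finite tournaments. Apply Theorem~\ref{t:main}.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

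The classification for $\m{BL}$ rests on ordinal sums, whose summands do not interact. Our construction shows that, without divisibility, a little interaction suffices to store an arbitrary structure. Prelinearity, involution, and semisimplicity do not prevent this. Nor does a bound on potency: the signature in Lemma~\ref{l:machine} is fixed, so the varieties in Theorem~\ref{t:hard} all satisfy $x^{N+1}\approx x^{N+2}$ for one $N$. Effective classifications of interpolation can therefore be expected only under structural hypotheses that exclude this interaction. We have not tried to minimize $N$, and it would be interesting to find the least potency at which undecidability appears.

One gap remains in Theorem~\ref{t:logic}. Above $\FL w$, $\FL{ew}$, and $\Rt$, we have shown that Craig interpolation is undecidable and lies in $\Pi^0_2$, but we have not determined its exact degree. Our simulation for Craig interpolation uses the constant $0$ to name $\gamma$. This is compatible with integrality, but not with the axiom $0\le x$. Whether Craig interpolation above $\FL{ew}$ is $\Pi^0_2$-complete is left open.

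\end{document}
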